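\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\def\eps{\epsilon}
\def\cE{\mathcal E}\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cR{\mathcal R}\def\fX{\mathbb X}\def\fR{\mathbb R}

\begin{document}

\title{A Family of Feigenbaum-like Equations Is Solvable\\ for Every Nonnegative Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the equation
\begin{equation}\label{family}
\phi(x)=\frac{1+\eps}{\lambda}\,\phi(\phi(\lambda x))-\eps x+\tau(x),\qquad \phi(0)=1,
\end{equation}
has an analytic solution with a single quadratic critical point for every $\eps\ge0$ and all sufficiently small analytic $\tau$. Gaidashev proved this for small $\eps$. The new range contains the value $\eps=1$, which is associated with period doubling of area-preserving maps.

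The proof uses no computer. We solve the equation explicitly in the limit $\eps\to\infty$ and continue this solution down to $\eps=0$ by means of real {\it a-priori} bounds and the Leray--Schauder degree.
\end{abstract}

\section{Introduction}

For $\eps=0$ and $\tau=0$, equation \eqref{family} is the Feigenbaum--Coullet--Tresser equation \cite{Fei,TC}. Its solvability was established by, among others, Campanino and Epstein \cite{CE}, Lanford \cite{Lan} and Epstein \cite{Eps}. The value $\eps=1$ comes from conservative dynamics. Gaidashev and Koch \cite{GK} argued that the area-preserving renormalization fixed point of \cite{EKW} is close to the map
$$(x,y)\mapsto\big(\phi(x)-y,\ x-\phi(\phi(x)-y)\big),$$
where $\phi$ solves \eqref{family} with $\eps=1$ and $\tau=0$.

Two earlier results concern analytic solutions of \eqref{family}. Gaidashev \cite{G} proved, with computer assistance, that they exist for small $\tau$ and $0\le\eps\le\nu$, where $\nu>0$ is an unspecified small number. For $\eps=1$, existence is stated in \cite{GK} as a claim. The authors point out that their argument is not rigorous: it approximates a uniformizing map, and it checks some inequalities only numerically.

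We prove that $\nu$ can be taken arbitrarily large. In particular, this gives a rigorous existence proof at $\eps=1$.

Both \cite{G} and \cite{GK} work with inverse branches and Herglotz functions, a structure which the term $\eps x$ tends to destroy. We work instead with the first three derivatives of $\phi$ on a real interval. The starting point of our argument is $\eps=\infty$, where a rescaled form of \eqref{family} reduces to a quadratic equation. For large $\eps$, the main estimate says that the logarithmic concavity of $1-\phi'$ reproduces itself. For the remaining $\eps$ we estimate $\phi''$ directly.

Some ingredients are borrowed. Real estimates on derivatives of a solution go back to \cite{CE}. The use of the fixed point of $x\mapsto\phi(\lambda x)$ as a base point is from \cite{Eps}. A Leray--Schauder argument was applied to the case $\eps=0$ in \cite{Lan}, and the continuation of analytic arcs through singular points is due to Dancer \cite{Dan}.

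\section{Notation. The Leray--Schauder degree}

For a compact interval $J$, let $J^r$ be its open $r$-neighborhood in $\mathbb C$. Let $\mathcal F(J^r)$ be the real Banach space of bounded holomorphic functions on $J^r$ that are real on $\fR$. We write $t_+=\max(t,0)$.

A zero of a map $F(s,\cdot)$ is {\it nondegenerate} if the derivative of $F(s,\cdot)$ is invertible there. We use the following standard facts \cite{LS}.

\begin{lem}\label{degree}
Let $\fX$ be a Banach space, and let $\cU\subset[0,1]\times\fX$ be bounded and relatively open. Suppose that $\xi-F(s,\xi)$ is a compact map on $\overline\cU$ and that $F\ne0$ on the relative boundary of $\cU$. Then the degree of $F(s,\cdot)$ on the slice $\cU_s$ does not depend on $s$. It is unchanged by compact perturbations of $F(s,\cdot)$ smaller than a constant independent of $s$. It equals $\pm1$ if there is exactly one zero in $\cU_s$ and this zero is nondegenerate. If the degree is nonzero, there is a zero in $\cU_s$.
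\end{lem}

\section{Summary of main results}

Put $J_\nu=[-\frac32,\frac32]$ if $\nu\le1$, and $J_\nu=[-3(1+\nu),\frac32]$ if $\nu>1$.

\begin{mainthm}\label{thm1}
Let $\nu>0$ be arbitrary, and let $\cE$ be any complex neighborhood of $J_\nu$. There is $\delta>0$ with the following property. For every $0\le\eps\le\nu$ and every $\tau$ holomorphic on $\cE$, real on $\fR$ and satisfying $\sup_\cE|\tau|<\delta$, there are a number $\lambda$ and a function $\phi$, holomorphic on a complex neighborhood $\cO$ of $[-1,1]$ and real on $\fR$, such that:
\begin{itemize}
\item[i)] $\lambda\cO\subset\cO$, $\phi(\lambda\cO)\subset\cO$, and \eqref{family} holds on $\cO$;
\item[ii)] $\phi$ has exactly one critical point $c$ in $\cO$, and it is real and quadratic;
\item[iii)] the inverse branches of $\phi$ have the form $\chi\big(T(\pm\sqrt{\phi(c)-z})\big)$, where $T$ is affine, $\chi$ is univalent and preserves the upper and lower half-planes, $\chi(-\frac12)=0$ and $\chi(0)=1$;
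\item[iv)] $-\frac37(1+\eps)^{-1/2}<\lambda<0$, and $\phi''<0$ on $[\lambda,1]$.
\end{itemize}
\end{mainthm}

The set $\cE$ used in \cite{G} is a neighborhood of $[-\frac32,\frac32]$. So every perturbation considered there, if small enough, is allowed here for all $\eps\in[0,1]$. The critical point moves to the left as $\eps\to\infty$, which is why $J_\nu$ grows with $\nu$.

The second theorem describes how the solutions depend on $\eps$. Admissible solutions form an explicit class, given in Definition \ref{adm}. Nondegeneracy refers to the map $F$ of Section \ref{setup}.

\begin{mainthm}\label{thm2}
Let $\tau=0$.
\begin{itemize}
\item[i)] There is a continuous, piecewise analytic path of admissible solutions that starts at $\eps=0$ and along which $\eps\to\infty$.
\item[ii)] All but finitely many solutions on this path are nondegenerate. Each nondegenerate solution is locally unique and continues analytically in $(\eps,\tau)$.
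\item[iii)] For large $\eps$ the admissible solution is unique. It is analytic in $(1+\eps)^{-1/2}$ up to $\eps=\infty$, and, uniformly on $[0,1]$,
$$\lambda=-\frac1{4\sqrt\eps}+O(\eps^{-1}),\qquad \phi(x)=1-x+\frac{3x(1-x)}{2\sqrt\eps}+O(\eps^{-1}).$$
\end{itemize}
\end{mainthm}

We do not prove that the admissible solution is unique for every $\eps$. As in \cite{G}, the number $\delta$ is not explicit. We also do not obtain the specific numerical domains for $\chi$ given in \cite{G,GK}, or the narrow bounds on $\lambda$ claimed in \cite{GK}.

\section{Derivatives of a solution. An equation on a Banach space}\label{setup}

Throughout the paper,
$$k=1+\eps,\quad s=k^{-1/2},\quad \sigma=s^2,\quad l=-\lambda=s\ell,\quad \kappa=kl,\quad\theta=\sigma l,\quad I=[-\tfrac35,\tfrac54].$$
We solve
\begin{equation}\label{geq}
g(x)=-\theta^{-1}g(g(-lx))-\eps x+b\,\tau(x/b),\qquad g(-l)=1,\qquad b=g(0).
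\end{equation}
If $b>0$, then $\phi(x)=g(bx)/b$ solves \eqref{family}. We take $\tau=0$ everywhere except in the proofs of the two theorems. Put
$$\psi=-g',\qquad \Omega=\kappa\psi',\qquad v=k\psi'',\qquad n=\psi''/\psi'^2,$$
$$y(x)=g(-lx),\qquad u(x)=\psi(-lx),\qquad \zeta(x)=\Omega(-lx),$$
$$V=\psi\circ y,\qquad R=\Omega\circ y,\qquad \rho=R/\zeta,\qquad D=V-u^2\rho .$$
Then
$$y'=lu,\quad u'=-\sigma\zeta,\quad V'=\sigma uR,\quad dV/du=-u\rho,\quad \zeta'(x)=-l^2v(-lx).$$
Differentiating \eqref{geq} three times gives
\begin{align}
1+\psi&=k(1-uV),\label{d1}\\
\psi'&=\zeta V-u^2R=\zeta D,\label{d2}\\
v&=3u\zeta R-\ell^2\big[V\,v(-lx)+u^3\,v(y)\big].\label{d3}
\end{align}
The last equation is equivalent to $n=\cT n$, where
\begin{equation}\label{Top}
\cT f=\frac{\sigma}{D^2}\big[3u\rho-V f(-lx)-u^3\rho^2f(y)\big].
\end{equation}
Let
$$A=\psi(0)=u(0),\qquad p=\psi(b)=V(0),\qquad q=\psi(1)=V(1),\qquad Z=\int_0^1\zeta,$$
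so that $u(1)=A-\sigma Z$. Evaluating \eqref{geq}--\eqref{d2} at $0$ and $1$, we obtain
\begin{gather}
Ap=1-\sigma(1+A),\qquad q\,u(1)=1-\sigma(1+q),\qquad 1/\kappa=D(0),\label{sc}\\
q(1-Z)=A-kA(q-p),\label{Zeq}\\
\int_0^b\psi=(1+\theta)b,\qquad \int_{-l}^1\psi=\frac{1+l}{1+\theta}.\label{means}
\end{gather}

\begin{defn}\label{adm}
Let $0<s\le1$, and let $g$ be a real-analytic solution of \eqref{geq} on $I$ with $0<\ell\le\frac37$ and $y(I)\subset[0,\frac54]$. Put $B=\max_{[0,1]}y\ge1$ and $C=[-\frac54l,B]$. We call $g$ {\em admissible} if $\psi'>0$ on $C$ and $g$ is of at least one of the following types.
\begin{itemize}
\item Type $+$: $u(1)\ge0$, and on $C$ we have $n\ge-\frac23\sigma$ and $(1+\psi)n\le1$.
\item Type $-$: $u(1)\le0$, $p\ge\frac43+\sigma$, $\rho\le2$ on $[0,1]$, and $\zeta\le\frac98$ on $C$.
\end{itemize}
\end{defn}

We record some immediate properties of an admissible $g$. Since $-lI\subset C$, the function $y$ is concave on $I$. By \eqref{d2} at $x=0$ we have $p>0$, so \eqref{sc} and $A\le p$ give $0\le A<1$. Hence $y(C)\subset[0,B]$, $V>0$ on $C$, and $b\ge1-lA\ge\frac47$. By \eqref{sc} and \eqref{means}, $\kappa\ge1/p$ and $p>1$. Concavity of $g$ gives
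\begin{equation}\label{chord}
g(t)\ge b-(1+\theta)t,\qquad 0\le t\le b.
\end{equation}
It follows that $y>0$ on $[-\frac35,1]$. It also follows that $y(x)\ge-lx$ on $C$, so $u\le V$ there.

We now rewrite \eqref{geq} in a form that is regular at $s=0$. For $\xi=(\ell,\gamma,m,v)\in\fX=\fR^3\times\mathcal F(I^r)$, define
$$h(x)=m+\int_0^x(x-t)v(t)\,dt,\qquad \psi=1+s\gamma(2x-1)+s^2h,\qquad g(x)=1-\int_{-l}^x\psi .$$
We consider the open set of $(s,\xi)$ for which both $x\mapsto-lx$ and $y$ map $\overline{I^r}$ into $I^r$. Let $\cR$ be the right side of the first equation in \eqref{geq} minus its left side, and put
$$F(s,\xi)=\big(s^{-2}\theta\,\cR(1),\ \cR'(0),\ s^{-1}\cR''(0),\ s^{-2}\cR'''\big).$$
For $s\ell\ne0$, the equation $F=0$ is equivalent to \eqref{geq}.

\section{The limiting case $\eps=\infty$}

\begin{prop}\label{limit}
The map $F$ extends analytically to $s=0$, and $\xi-F(s,\xi)$ is locally compact. The only zero of $F(0,\cdot)$ with $\gamma\ge0$ is $\xi_0=(\frac14,\frac32,\frac18,\frac32)$. This zero is nondegenerate.
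\end{prop}

\begin{proof}
Directly from the definitions,
$$\theta\cR(1)=(1+\theta)\int_{-l}^1\psi-(1+l),\qquad \cR'(0)=\frac{Ap-1}{s^2}+1+A,$$
$$\cR''(0)=\psi'(0)-\zeta(0)p+A^2R(0).$$
The last component $F_4$ is $v$ minus the right side of \eqref{d3}. Locally uniformly in $(s,\xi)$, that right side is holomorphic and bounded on a domain larger than $I^r$. Montel's theorem therefore gives compactness.

We have $b=1-s\ell+O(s^2)$, $A=1-s\gamma+s^2h(0)$ and $p=1+s\gamma+s^2(h(1)-2\gamma\ell)+O(s^3)$. Hence the singularities at $s=0$ are removable, and at $s=0$
\begin{align*}
F_1&=\int_0^1h-\gamma\ell,& F_2&=h(0)+h(1)-2\gamma\ell-\gamma^2+2,\\
F_3&=2\gamma-\ell\big(6\gamma^2-h'(1)\big),& F_4&=v-12\ell^2\gamma^2+\ell^2\big(v(0)+v(1)\big).
\end{align*}
At a zero, $F_4=0$ forces $v$ to be constant. Then $F_2-2F_1=0$ gives $v=6(\gamma^2-2)$, $F_3=0$ gives $\ell=\gamma/6$, and $F_1=0$ gives $m=\gamma\ell-v/6$. What remains is $F_4=\frac13(16\gamma^2-36)=0$. The same eliminations apply to the linearized system, and the root $\gamma=\frac32$ is simple.
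\end{proof}

\section{General case $0\le\eps<\infty$}

The next proposition contains all the estimates. It is proved in Appendices A, B and C.

\begin{prop}\label{central}
There are absolute constants $c_1,c_2>0$ such that every admissible $g$ has the following properties.
\begin{itemize}
\item[i)] We have $\ell<\frac37$ and $y(I)\subset(0,\frac54)$. The inequalities defining the type of $g$ are strict, except possibly the one for $u(1)$. If $u(1)=0$, then $g$ is of both types.
\item[ii)] We have $A\le1-s$ and $p\le c_2$. On $C$,
$$c_1\le\psi'/s\le c_2,\qquad |v|\le c_2,\qquad \ell^2(V+|u|^3)\le0.81 .$$
\item[iii)] The solution extends analytically to an interval $L$ with $[-b,B]\subset L\subset bJ_\eps$. We have $-lL\subset L$, $y(L)\subset L$, and $|y'|\le0.91$ on $I\cup L$. The function $g$ has exactly one critical point in $L$. It lies in the interior of $L$ and is a nondegenerate maximum.
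\end{itemize}
\end{prop}

Part ii) gives $b\ge1-\frac37s(1-s)\ge\frac{25}{28}$. Thus $I/b$ and $B/b$ lie in $[-1.4,1.4]$.

\subsection{Compactness of the set of admissible solutions}

\begin{lem}\label{complex}
There are $r_0,M>0$ such that every admissible $g$ is holomorphic on $I^{r_0}$, with $|v|\le M$ and $|y'|\le0.95$ there.
\end{lem}

\begin{proof}
By Proposition \ref{central}, we can choose an absolute constant $M$ such that $|v|<M$ and $3|u\zeta R|+1\le M/10$ on $C$.

Suppose that $|v|\le M$ on $C^t$, where $t\le t_0$. By integration, the values of $\psi$ and $\Omega$ on $C^t$ differ by $O(t_0)$ from their values at the nearest point of $C$. Take $t_0$ to be a small absolute constant. For $x\in C^{1.05t}$ we then have $-lx\in C^t$ and $|y'|\le0.95$, so $y(x)\in C^t$. Equation \eqref{geq} extends $g$ to $C^{1.05t}$, and \eqref{d3} gives $|v|\le M/10+0.9M=M$ there. Starting from a sufficiently small $t$, we reach $t=t_0$.

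Since $-lI\subset C$, the function $y$ is now holomorphic on $I^{r_0}$, with $|y'|\le0.95$, for a small absolute $r_0\le t_0$. It maps $I^{r_0}$ into itself and contracts the distance to $C$ by the factor $0.95$. A bounded number of further applications of \eqref{geq} and \eqref{d3} extends $g$ to $I^{r_0}$, with a larger absolute constant $M$.
\end{proof}

Fix $r<r_0$. Let $\cS\subset[0,1]\times\fX$ consist of all admissible solutions and the point $(0,\xi_0)$.

\begin{lem}\label{isolated}
The set $\cS$ is compact, and it is relatively open in $F^{-1}(0)\cap\{0\le s\le1\}$.
\end{lem}

\begin{proof}
On $\cS$, the numbers $\ell$ and $\gamma=\psi'(0)/2s>0$ are bounded. By Lemma \ref{complex}, $v$ lies in a compact subset of $\mathcal F(I^r)$. The equation $F_1=0$ then bounds $m$. By Lemma \ref{complex} again, every limit point lies in the domain of $F$, so it is a zero of $F$.

A limit point with $s=0$ is $(0,\xi_0)$, by Proposition \ref{limit}. A limit point with $s>0$ satisfies $\ell\ge s/c_2$ and $\psi'\ge c_1s$ on $C$. The other conditions of Definition \ref{adm} are closed, so this point is admissible. Thus $\cS$ is compact.

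Openness at points with $s>0$ follows from Proposition \ref{central} i). Near $(0,\xi_0)$, the quantities $\psi$, $y$, $\psi'/s$, $n$, $\ell$ are close to $1$, $1$, $3$, $\frac16$, $\frac14$ respectively. So all nearby zeros with $s>0$ are admissible of type $+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take $r$ so small that $\overline{I^r}/b\subset\cE$ for all $b\ge0.85$. By Lemma \ref{isolated}, $\cS$ has a small neighborhood $\cU$ in $[0,1]\times\fX$ such that $\cS$ is the zero set of $F$ in $\overline\cU$, Lemma \ref{degree} applies, and $b\ge0.85$ on $\overline\cU$. By Proposition \ref{limit}, the degree is $\pm1$ at $s=0$, and hence for every $s\in[0,1]$.

Now include the term $b\,\tau(x/b)$ in $\cR$. For $s\ge(1+\nu)^{-1/2}$, this changes $F$ by a compact map of size $O(\sup_\cE|\tau|)$. So \eqref{geq} has a solution in $\cU_s$ for all $\eps\le\nu$ and all small $\tau$.

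It suffices to verify i)--iv) for large $j$ along a subsequence of any sequence of such solutions $g_j$ with $\tau_j\to0$. By compactness, we may assume that $g_j$ converges to an admissible $g$. Let $L$ be its interval from Proposition \ref{central} iii), and let $r'$ be small.

Applying \eqref{geq} finitely many times, as in Lemma \ref{complex}, extends $g_j$ to $L^{2r'}$, with $g_j\to g$ there. The maps $x\mapsto-lx$ and $y$ send $L^{r'}$ compactly into itself. This gives i) with $\cO=L^{r'}/b_j$. Part ii) follows from Hurwitz's theorem and real symmetry. Part iv) follows from $\ell<\frac37$ and $[-lb,b]\subset C$.

For iii), write $\phi=\phi(c)-\Upsilon^2$ with $\Upsilon$ increasing on the real axis. For small $r'$ we have $\operatorname{Re}\Upsilon'>0$ on the convex set $\cO$, so $\Upsilon$ is univalent. Take $T$ with $T(\Upsilon(0))=-\frac12$ and $T(\Upsilon(1))=0$, and put $\chi=(T\circ\Upsilon)^{-1}$. \qed

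\subsection{Proof of Theorem \ref{thm2}}

Part iii) follows from Proposition \ref{limit}, the implicit function theorem and the compactness of $\cS$.

For i) and ii) we use the argument of \cite{Dan}. Let $\Gamma$ be the closure of the set of nondegenerate points of $\cS$. Near any point of $\cS$, the Lyapunov--Schmidt reduction replaces $F=0$ by $d$ real-analytic equations in $(s,\xi')\in\fR\times\fR^d$. Nondegeneracy means that their Jacobian determinant in $\xi'$ is nonzero.

Complexify these equations, and consider the irreducible components of their zero set on which the determinant does not vanish identically. These components are curves, and locally the determinant vanishes on them at most at the base point. By the Puiseux parametrization, the real points of each such curve form either two half-branches or the base point alone.

Hence $\Gamma$ is a finite graph with finitely many degenerate points, and each of its points with $0<s<1$ has even valence. The point $(0,\xi_0)$ is its only point with $s=0$ and has valence one. The component of $\Gamma$ containing this point must contain another point of odd valence, necessarily with $s=1$. This gives the path. The last assertion of ii) is the implicit function theorem. \qed

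\section{Appendix A: A-priori bounds for type $+$}

If $g$ is admissible and $u(1)\ge0$, then $B=1$. On $C$ we have $u\ge0$, the functions $y$ and $V$ increase, and $y\ge x$, so $\psi\le V$. By \eqref{sc}, $\sigma\le1/(1+q)<\frac12$. Put $\eta=\frac23\sigma<\frac13$.

\begin{lem}\label{A1}
If $g$ is of type $+$, then
\begin{equation}\label{weak}
\psi>-\tfrac12\ \text{ and }\ \rho\le\frac{1+V}{1+u}\ \text{ on }C,\qquad A+p\ge2 .
\end{equation}
Moreover,
\begin{equation}\label{trap}
A+p\ge2+\sigma\Big(\frac{2\sigma}p-\frac{(p-A)^2}6\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $e^{\eta\psi}$ is convex on $C$. It is at least $1$ at $-l$ and less than $e^\eta$ at $0$. So at $-\frac54l$ it is at least $\frac54-\frac14e^\eta>e^{-\eta/2}$, which gives $\psi>-\frac12$. The bound on $\rho$ follows from the concavity of $\log(1+\psi)$ and from $-lx\le y(x)$.

By \eqref{means}, Jensen's inequality and convexity,
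$$e^{\eta(1+\theta)}\le\tfrac12\big(e^{\eta A}+e^{\eta p}\big)\le\exp\Big(\eta\,\frac{A+p}2+\eta^2\,\frac{(p-A)^2}8\Big).$$
Since $\theta=\sigma^2\kappa\ge\sigma^2/p$, this proves \eqref{trap}. If $A+p<2$, then $(p-A)^2<4(1-Ap)=4\sigma(1+A)$ and $p(1+A)<\frac94$. The bracket in \eqref{trap} is then positive, a contradiction.
\end{proof}

\begin{lem}\label{A2}
Let $g$ be admissible with $u(1)\ge0$, and assume \eqref{weak}. If $-\eta\le f\le1/(1+\psi)$ on $C$, then $-\eta<\cT f<1/(1+\psi)$ on $C$. For $x\le0$, moreover,
\begin{equation}\label{left}
(1+\psi)\,\cT f\le\tfrac38(1+u)+\tfrac12\eta .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{d1}, $uV<1$. Hence $u<1$ and $u\rho<1$, and so $u+V$ decreases in $x$. Therefore $V\ge2-u$ for $x\le0$, while $u\le A$ and $V\ge2-A$ for $x\ge0$. It follows that
\begin{equation}\label{sig}
\sigma(1+A)\le(1-A)^2,\qquad\text{and}\qquad \sigma(1+\psi)\le(1-u)^2\ \text{ for }x\le0 .
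\end{equation}

{\it Upper bound.} We have $\cT f\le\sigma G(u,V)$, where
$$G(u,V)=\frac{3u\frac{1+V}{1+u}+\eta(u+V)}{D_0(u,V)^2},\qquad D_0(u,V)=V-u^2\,\frac{1+V}{1+u}\le D .$$
Where $D_0>0$, the function $G$ increases in $u$, and $(1+V)G$ decreases in $V$. For $0\le\alpha<1$ and $w=\alpha(3-\alpha)$,
$$D_0(\alpha,2-\alpha)=\frac{(1-\alpha)(2+w)}{1+\alpha},\qquad G(\alpha,2-\alpha)=\frac{1+\alpha}{(1-\alpha)^2}\cdot\frac{3w+2\eta(1+\alpha)}{(2+w)^2}.$$
We distinguish three cases.

If $x\le0$, take $\alpha=u$. Then \eqref{sig}, $(2+w)^2\ge8w$ and $2+w\ge2(1+u)$ give \eqref{left}. Its right side is less than $1$.

If $x\ge0$ and $V\le\frac32$, then $A\ge\frac12$, $\sigma\le\frac16$ and $\eta\le\frac19$. Take $\alpha=A$, so that $w\ge\frac54$. Using $\psi\le V$ and \eqref{sig}, we get
$$(1+\psi)\cT f\le(3-A)\,\frac{3w+2\eta(1+A)}{(2+w)^2}<1 .$$
The last inequality holds because $2\eta(1+A)(3-A)\le\frac89$, whereas
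$$(2+w)^2-3w(3-A)=4-5w+2w^2+A^2w\ge\tfrac78+\tfrac5{16}.$$

If $V\ge\frac32$, then $u<\frac23$ and $D_0(u,\frac32)\ge\frac32-u$. By \eqref{d1},
$$(1+\psi)\cT f\le\frac{1-\frac32u}{(\frac32-u)^2}\Big[\frac{15u}{2(1+u)}+\eta\big(u+\tfrac32\big)\Big]\le\tfrac34(1+\eta)<1 .$$
The two bounds by $\frac34$ reduce to $u^3+13u^2-\frac{43}4u+\frac94\ge0$ and $\frac94u^2-u+\frac3{16}\ge0$. In both, the quadratic part has negative discriminant.

{\it Lower bound.} We have $u^3\rho^2/(1+V)\le u\rho/2$ and $D^2\ge V^2-2u\rho$. Hence
$$kD^2(\cT f+\eta)\ge\tfrac76u\rho+V\Big(\tfrac23V-\frac1{1+u}\Big).$$
It remains to see that $V(1+u)>\frac32$. This is clear if $V>\frac32$. If $x\le0$, it follows from $V\ge2-u$. In the remaining case $\sigma\le\frac16$, and
$$V(1+u)=V+1-\sigma(1+\psi)\ge\tfrac56(1+V)>\tfrac53. \qedhere$$
\end{proof}

\noindent{\it Proof of Proposition \ref{central} for type $+$, except for the last sentence of i).}
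Lemma \ref{A2} with $f=n$ gives the strict inequalities for $n$. By \eqref{sig}, $A\le1-s$. On $[1,\frac54]$ we have $|u|<1$, so $y(I)\subset(0,\frac54)$.

Next, $1/\ell=D(0)/s$. If $A\ge\frac14$, then by \eqref{sig}
$$\frac1\ell\ge\frac{2+A(3-A)}{\sqrt{1+A}}>\frac73,$$
since $2+A(3-A)>\frac73(1+\frac A2)$ on $[\frac14,1]$. If $A\le\frac14$, then $D(0)\ge p-A\ge\frac32$ and $\sigma\le\frac4{11}$. Again $\ell<\frac37$.

By \eqref{means}, the mean of $1+\psi$ on $[-l,1]$ is less than $2$. Logarithmic concavity gives $(1+u(1))(1+q)\le4$. By \eqref{sc}, this is equivalent to $(q-1)^2\le\sigma(q+1)^2$. As $\sigma(1+q)\le1$, we get $q\le3$ and $q-1\le4s$. Together with $A+q\ge2$ and $A\le1-s$, this yields
$$2s\le q-A=\int_0^1\psi'\le8s.$$
On $C$ we have $|n|\le2$ and $-\frac12<\psi\le3$. Since $d\log\psi'=n\,d\psi$, the function $\psi'$ varies on $C$ by a factor of at most $e^7$. This bounds $\psi'/s$ from both sides, and it bounds $v=n\psi'^2/\sigma$. Also $\ell^2(V+u^3)\le\frac{36}{49}$. This proves ii).

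Let $x_*\in(0,b)$ be the fixed point of $g$, and put $L=[-x_*/l,1]$. We have $l<\frac37\cdot2^{-1/2}$, and \eqref{chord} gives $x_*\ge b/(2+\theta)>lb$. Also $1/l=kD(0)\le3k$ and $\eps>1$. Thus $[-b,1]\subset L\subset bJ_\eps$. Since $g[0,x_*]=[x_*,b]$, equation \eqref{geq} extends $g$ to $L$, and $|y'|\le3l\le0.91$ on $I\cup L$.

Equation \eqref{geq} shows that $g(-x_*/l)=-x_*/l<g(0)$. So $\psi$ is negative somewhere in $L$, while $\psi>0$ on $[0,1]$. For $x\in L$ with $x\le0$ we have $0\le-lx\le y(x)\le b$, so the bound on $\rho$ in \eqref{weak} still holds. At a zero of $\psi$ we have $uV<1$, hence $u\rho<1$ and $D>V-u\ge0$. So $\psi'>0$ at every zero of $\psi$, and there is exactly one zero. \qed

\section{Appendix B: A-priori bounds for type $-$}

Here we prove Proposition \ref{central} for type $-$, again except for the last sentence of i). All decimals are rounded in the safe direction. Put
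$$a=\kappa A,\qquad K=\kappa\max_CV,\qquad \rho_*=\max_{[0,1]}\rho\le2,\qquad X=\int_0^1(1-x)\zeta(x)\,dx .$$

\subsection{First bounds}

The function $V$ is maximal at the zero of $u$, which lies in $[0,1]$. Since $dV/du=-u\rho$, we have $\max V-p\le\rho_*A^2/2$. By \eqref{d2} and \eqref{sc},
$$\kappa p\le1+2aA,\qquad K\le1+3aA,\qquad \Omega\le K\zeta\le\tfrac98K\ \text{ on }C.$$
Since $kA\le Z$, equation \eqref{Zeq} gives
\begin{equation}\label{Zup}
p(1-Z)\ge A-(q-p)_+\ge A(1-\rho_*A/2).
\end{equation}
Thus $Z\le1$ and $A\le\sigma$. By \eqref{sc}, also $A\le(1-\sigma)/(\frac43+2\sigma)$. Hence $A\le\frac13$ and $A\le1-s$. From $1/\kappa\ge\frac43+\sigma-2A^2$ we now get
$$a\le\tfrac3{13},\qquad K\le\tfrac{16}{13},\qquad K\le1+\tfrac9{13}(1-s),\qquad sK\le1,\qquad \ell^2V\le lK\le\tfrac37 .$$
Since $y'=lu$ and $u'=-\sigma\zeta$, we have $B\le1+\theta X\le1+\frac37\cdot\frac9{16}$. Consequently
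$$|u|\le1.272\,\sigma\ \text{ on }[0,B],\qquad |u|\le A+0.603s^3\le0.603\ \text{ for }|x|\le\tfrac54l .$$
In particular, $K|u|\le1.272$ and $\ell^2|u|^3\le0.379$ on $C$. So $\ell^2(V+|u|^3)\le0.81$.

\subsection{The third derivative}

Let $v_*=\max_C|v|$ and $v_0=\max_{|x|\le5l/4}|v|$. We have $0<3\zeta R\le3.8K$ on $C$, and $\ell^2u^2\le0.067$ for $|x|\le\frac54l$. So \eqref{d3} gives
$$v_0\le0.603\,(3.8K+0.067v_*)+\tfrac37v_0,\qquad v_*\le3.8\cdot1.272+\tfrac37v_0+0.379v_* .$$
Hence $v_0\le4.94+0.071v_*$ and $v_*\le11.8$. For $|x|\le\frac54l$, equation \eqref{d3} now reads
$$v(x)=u(P+Q)-H\,v(-lx),$$
with $0\le P\le3.8K$, $|Q|\le0.8$, $0\le H\le\frac37$ and $|u-A|\le\frac98\sigma|x|$. We iterate this identity. The terms containing $AP$ alternate in sign, so
$$|v(x)|\le A\Big(\frac{3.8K}{1-\frac9{49}}+\frac{0.8}{1-\frac37}\Big)+\frac98\sigma|x|\,\frac{3.8K+0.8}{1-\frac9{49}}\le6.06KA+6.34K\sigma|x| .$$
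Therefore, for $|x|\le\frac54$,
$$|\zeta'(x)|\le e_0+e_1|x|,\qquad e_0=6.06\,l^2KA,\qquad e_1=\tfrac12s^5K .$$
It follows that $|\zeta-Z|\le E$, where $E(x)=\int_0^1\big|\int_t^x(e_0+e_1|z|)\,dz\big|\,dt$. The function $E$ decreases for $x\le\frac12$ and increases for $x\ge\frac12$, and
$$E(x)=\begin{cases}e_0(|x|+\frac12)+e_1(\frac12x^2+\frac16),&x\le0,\\ e_0(x-\frac12)+e_1(\frac12x^2-\frac16),&x\ge1.\end{cases}$$

We distinguish two cases.

{\it Case (a): $\sigma\ge\frac35$.} Here $A\le0.395(1-\sigma)\le0.158$, $a\le0.084$ and $K\le1+0.474a\le1.04$. Since $lA\le\frac37s(1-\sigma)/(\frac43+2\sigma)\le0.1313(1-\sigma)$, we have
$$e_0\le0.342(1-\sigma),\qquad e_1\le\sigma^2/2 .$$

{\it Case (b): $\sigma\le\frac35$.} Here $sK\le0.9$, $\theta\le0.1992$ and $\frac54l\le0.415$. Since $lA=\sigma a$ and $\sigma A\le0.113$, we have
$$e_0\le\min(1.41a,\ 0.155),\qquad e_1\le0.45\sigma^2\le0.162 .$$

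In both cases,
\begin{equation}\label{Xup}
X-\frac Z2=-\frac12\int_0^1x(1-x)\zeta'\,dx\le\frac{e_0}{12}+\frac{e_1}{24}\le0.021 .
\end{equation}
So $X\le0.521$. Hence $B\le1.224$ in case (a), and $B\le1.104$ in case (b). This gives the following upper bounds.
$$\begin{array}{l|c|c}
&\text{(a)}&\text{(b)}\\\hline
E\text{ on }[0,1]&0.171(1-\sigma)+0.167\sigma^2&0.132\\
E(B)&0.248(1-\sigma)+0.292\sigma^2&0.604e_0+0.072\\
E(-\frac54l)&0.355(1-\sigma)+0.156\sigma^2&0.915e_0+0.041\\
E(-B)&0.590(1-\sigma)+0.458\sigma^2&0.375
\end{array}$$

\subsection{Bounds on $\zeta$ and $\rho$}

If $q\ge p$, then \eqref{Zeq} gives $1-Z\le A/p\le\frac15$. If $q<p$, then $0<b-1=\theta X-lA$. So $A\le0.521\sigma$, which forces $A\le0.24$. In this case
$$p-q\le(b-1)\frac{9K}{8\kappa}\le0.587s^3,\qquad 1-Z\le A\,\frac{1+0.587s}{\frac43+0.413\sigma}\le A.$$
Thus in all cases
$$q\ge\tfrac43+0.41\sigma,\qquad 1-Z\le\min(A,\ 0.24).$$
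The table now yields lower bounds for $\zeta$. In case (a) these are concave in $\sigma$, so it suffices to evaluate them at $\sigma=\frac35$ and $\sigma=1$.
$$\begin{array}{c|ccc}
\zeta\ge&\text{on }[0,1]&\text{on }C&\text{on }[-B,0]\\\hline
\text{(a)}&0.71&0.63&0.44\\
\text{(b)}&0.628&0.57&0.38
\end{array}$$

We have $\rho\le K\zeta(y)/\zeta$. In case (a), this gives $\rho_*\le1.04\cdot\frac98/0.71\le1.65$. In case (b), $\zeta(y)-\zeta\le e_0B+\frac12e_1B^2\le0.27$ on $[0,1]$, so $\rho_*\le\frac{16}{13}(1+0.27/0.628)<1.8$. In particular $\rho_*<2$.

For the upper bound on $\zeta$, note that \eqref{Zup} gives $Z\le1-a(1-A)/(1+2aA)$. In case (a), $Z\le1-0.82a$ and $E(0)\le0.171(1-\sigma)+\sigma^2/12\le0.099$. On $C$ we have $\zeta(x)=\Omega(-lx)\le K\zeta(-lx)$. Applying this once or twice moves the argument into $[0,\frac12]$, where $E\le E(0)$. Hence on $C$
$$\zeta\le K^2(Z+E(0))\le(1+0.97a)(1.099-0.82a)<1.121 .$$
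In case (b), $Z\le1-0.57a\le1-0.4e_0$. Hence on $C$
$$\zeta\le1+\max(0.204e_0+0.072,\ 0.515e_0+0.041)<1.121 .$$
In both cases $\zeta<\frac98$.

\subsection{Bounds on $p$ and $\ell$}

Since $\psi$ increases, $\int_0^1uV=l^{-1}\int_b^1\psi\ge p\int_0^1u=p(A-\sigma X)$. Integrating \eqref{d1} therefore gives $\int_0^1\psi\le A+pX$. On the other hand,
$$\int_0^1\psi=b-g(1)=1-lA+\theta X+l\,\frac{1-\sigma}{1+\theta}.$$
As $1-\sigma=A(p+\sigma)$, we conclude that
\begin{equation}\label{pineq}
(p-\theta)X\ge1-A+lA\Big(\frac{p+\sigma}{1+\theta}-1\Big).
\end{equation}

Suppose that $p=\frac43+\sigma$. Then $A\le\sigma$ forces $\sigma\ge\frac13$, so $(p+\sigma)/(1+\theta)\ge\frac{11}6$. Put $t=\sigma/p\in[\frac15,\frac37]$. Then
$$l\ge t,\qquad p-\theta\le p(1-t^2)=\tfrac43(1+t),\qquad t=\tfrac37-\tfrac47A(1+t).$$
By \eqref{Zup}, \eqref{Xup} and $\rho_*<1.8$, we have $X\le0.521-0.35A/p$. So \eqref{pineq} implies
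$$0.9924-0.3969A(1+t)-0.35A(1-t^2)\ge1-A+\tfrac56tA .$$
This gives
$$0.0076\le A\,(0.2531-1.2302t+0.35t^2)\le\tfrac13\cdot0.0211,$$
which is false. Hence $p>\frac43+\sigma$. Since $A\le1-s$ and $2A\le\frac13+(1-s)$,
$$\frac1\kappa-\frac73s>(1-s)\Big(\frac43-s\Big)-2A^2\ge0,$$
that is, $\ell<\frac37$.

\subsection{Uniform concavity}

We bound $\psi'$ from below on $C$, using \eqref{d2}.

For $x\le0$, we have $p-V\le\sigma\cdot\frac54l\cdot0.603\cdot\frac98K<\sigma$. Hence $\psi'\ge\frac43\cdot0.57-0.364\cdot1.385>0.2$.

For $0\le x\le1$, we have $|u|\le\sigma$ and $V\ge\min(p,q)$. Hence $D\ge\frac43+0.41\sigma-\sigma^2\rho_*\ge0.09$, and $\psi'\ge0.05$.

Now let $1\le x\le B$, and put $W=-ku(1)=1-\eps/q\in[0,1]$. Then
$$k|u(x)|\le W+0.252,\qquad 0\le1-y\le\theta\big(0.224+\tfrac9{16}\cdot0.224^2\big)\le0.109 .$$
Therefore $\frac43\le V(y)\le q+0.123$, and so $q/V(y)\ge0.9$. Equation \eqref{d1} at the point $y=y(x)$ gives
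$$\frac{V(x)}{V(y)}=\frac\eps{V(y)}+W-\int_y^1\zeta\ge0.777+0.1W .$$
In case (a), $\zeta(y)-\zeta(x)\le0.333e_0+0.353e_1\le0.177$, so $\zeta(y)/\zeta(x)\le1.281$. In case (b), this ratio is less than $2$. In both cases $\theta\zeta(y)/\zeta(x)\le0.55$. Since $R(x)\le\kappa V(y)\zeta(y)$ and $\kappa u^2=\theta(ku)^2$, we obtain
$$\psi'(x)\ge V(y)\zeta(x)\big[0.777+0.1W-0.55(W+0.252)^2\big].$$
The bracket is concave in $W$ and exceeds $0.01$ at $W=0$ and $W=1$. So $\psi'$ is bounded below on $C$ by an absolute positive constant.

On $[0,1]$ we also have $\psi'\ge0.57(p-0.587)-1.39$, while $\psi(0)\ge0$ and $\int_0^1\psi\le B+l<2$. Hence $p$ is bounded by an absolute constant. So are $k\le1+q\le p+\frac{10}9$ and $\psi'\le\frac98Kp$. This completes the proof of ii).

\subsection{The critical point}

Take $L=[-b,B]$. By \eqref{chord}, $y$ maps $[-b,0]$ into $(0,b]$, so \eqref{geq} extends $g$ to $L$. For $|x|\le\frac54$ we have $|u|\le A+\frac54\cdot\frac98K\sigma\le1.74$, so $|y'|\le0.75$. In particular $y(I)\subset(0,\frac54)$.

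Let $-b\le x\le0$. We have $KB\le1.273$ in case (a) and $KB\le1.359$ in case (b). Consequently
$$u\le A+\tfrac98KB\sigma\le2.53\sigma,\qquad p-V\le\tfrac98KB\sigma\big(A+\tfrac9{16}KB\sigma\big)\le1.03\sigma .$$
For the second estimate, use $A+0.717\sigma\le0.717$ in case (a) and $A+0.765\sigma\le0.62$ in case (b). Thus $V\ge1.3$.

At a zero of $\psi$ we have $uV=1-\sigma$. So $u\le\min(2.53\sigma,(1-\sigma)/1.3)\le0.59$, and
$$\psi'\ge1.3\cdot0.38-0.59^2\cdot1.385>0 .$$
Since $\psi(-l)\le0\le\psi(0)$ and $\psi>0$ on $(0,B]$, the function $\psi$ has exactly one zero in $L$. It lies in $[-l,0]$. \qed

\section{Appendix C: Passing between the two types}

It remains to prove the last sentence of Proposition \ref{central} i). Let $u(1)=0$. Then $k=1+q$, $A=\sigma Z>0$, $q\ge p$ and $B=1$. We will use the identity
\begin{equation}\label{ident}
(p+\sigma)(A+p-2)=\big(p-\tfrac53\big)(2p-3)+(3-p)\big(p-\tfrac43-\sigma\big),
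\end{equation}
which follows from \eqref{sc}.

\subsection{Type $-$ implies type $+$}

We first verify \eqref{weak}. We have $p\ge\frac53$. This is clear for $\sigma\ge\frac13$, and for $\sigma<\frac13$ it follows from $p=(1-\sigma)/A-\sigma$ and $A\le\sigma$. Hence $\sigma\le\frac38$. Also $A+p\ge2$, by \eqref{ident} if $p\le3$ and trivially otherwise. On $C$ we have $\psi\ge u(\frac54)\ge-\frac14\cdot\frac98K\sigma>-\frac12$.

On $[0,1]$ we have $(1+V)/(1+u)\ge\frac83\big/\frac43=2\ge\rho$. For $x\le0$ in $C$,
$$|x|\le0.329,\qquad u\le0.472,\qquad p-V\le\tfrac38\cdot0.329\cdot0.472\cdot1.385\le0.081 .$$
So $(1+V)/(1+u)>1.75$ there. On the other hand, $Z\ge0.8$, $e_0\le0.155$ and $e_1\le0.064$. Hence $E(y)\le0.099$, $E(x)\le0.143$, and
$$\rho\le\frac{16}{13}\cdot\frac{Z+0.099}{Z-0.143}<1.69 .$$
This proves \eqref{weak}.

Because $\ell^2(V+u^3)\le0.81$, the map $\cT$ is a contraction on continuous functions on $C$, in the norm $\max_C|\psi'^2f|$. By Lemma \ref{A2}, it preserves the nonempty closed set $\{-\eta\le f\le1/(1+\psi)\}$. Its unique fixed point $n$ therefore lies in this set. So $g$ is of type $+$.

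\subsection{Type $+$ implies type $-$}

By \eqref{weak}, $\rho\le k$ on $C$. So $q-p\le kA^2/2=AZ/2$, and \eqref{Zeq} gives
$$p(1-Z)=A-(q-p)\ge A(1-Z/2).$$
This forces $Z<1$, so $A<\sigma$. By \eqref{sig}, $A<\frac13$. Hence $p>\frac53$, $\sigma<\frac38$ and $\eta<\frac14$.

Suppose that $p\le\frac43+\sigma$. Then $\sigma>\frac13$, $p<\frac{41}{24}$, $\sigma/p>\frac15$ and $p-A\le2p-2<\frac{17}{12}$. Now \eqref{trap} gives $A+p-2>0.02$, whereas \eqref{ident} gives $A+p-2<0.01$. Thus $p>\frac43+\sigma$.

Next, $1/\kappa=p-A^2\rho(0)\ge q-\frac32kA^2\ge q-\frac12$, so $\kappa q\le\frac{10}7$. On $[0,1]$ the function $u$ ranges over $[0,A]$, and $d\log\zeta/du=n(-lx)$ lies in $[-\eta,1/(1+u)]$. So $\zeta$ varies on $[0,1]$ by a factor of at most $\max(e^{\eta A},1+A)\le\frac43$. Hence on $[0,1]$
$$\rho\le\kappa q\,\zeta(y)/\zeta\le\tfrac{40}{21}<2 .$$
It follows that $q-p\le A^2$. Since $Ap\le1-A$, we obtain $Z\le1-A(1-A)/p\le1-A^2$.

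Finally we bound $\zeta$. The function $\log(1+u)$ is concave and vanishes at $x=1$, and $\frac54l<\frac13$. So for $x\le0$ in $C$,
$$1+u\le(1+A)^{4/3}<\tfrac32,\qquad \frac{\zeta(x)}{\zeta(0)}\le\frac{1+u}{1+A}\le1+\frac A3 .$$
For $x\ge0$, likewise, $\zeta(x)/\zeta(0)\le e^{\eta A}\le1+A/3$. By \eqref{left}, $n\le\frac{11}{16}$ on $[-l,0]$. Using $u$ as the variable of integration, we get
$$\frac{\zeta(0)}Z=\frac1A\int_0^A\frac{\zeta(0)}\zeta\,du\le\frac{e^{11A/16}-1}{11A/16}\le1+0.38A .$$
Altogether, on $C$,
$$\zeta\le(1-A^2)(1+0.38A)(1+A/3)\le(1-A^2)(1+0.76A)<1.12<\tfrac98 .$$
So $g$ is of type $-$. This completes the proof of Proposition \ref{central}. \qed

\end{document}
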